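\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\Bnew}[1]{\mathcal{B}_{#1}^{\mathit{new}}(q)}
\newcommand{\Sold}{S_{2k}^{\mathit{old}}(q)}
\newcommand{\Splus}{S_{k+1/2}^{+}(4q)}
\newcommand{\Sh}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{$L^4$-norms of newforms of prime level via the Shimura lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Buttcane and Khan for the $L^4$-norm of a holomorphic newform $f$ of large prime level, and extend it from large weights to all even weights. The proof views $f^2$ as the Shimura lift of $f(4z)\theta(z)$, whose $L^2$-norm is easy to estimate.
\end{abstract}

\maketitle

\section{Introduction}

The $L^p$-norms of a cusp form measure how far its mass can concentrate. The case $p=4$ is of special arithmetic interest, because the square of a cusp form can be expanded in Hecke eigenforms and the coefficients are governed by central values of $L$-functions.

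We are concerned with the level aspect. Let $k\ge 2$ be a fixed even integer, let $q$ be a prime, and let $\Bnew{k}$ be the set of Hecke newforms of weight $k$, level $q$ and trivial nebentypus, scaled to have $L^2$-norm one for the hyperbolic measure. For $f\in\Bnew{k}$ one expects that $\|f\|_4^4\ll q^{-1+\epsilon}$. (Implied constants may depend on $k$ and $\epsilon$, and the value of $\epsilon>0$ may change from line to line.) For Maass forms, Blomer \cite{blo} proved this on average, and Liu, Masri and Young \cite{lmy} obtained the individual bound $q^{-1/2+\epsilon}$. The latter exponent also follows from the sup-norm estimate of Khayutin, Nelson and Steiner \cite{kns}. The strongest individual bound we know of is due to Buttcane and Khan \cite[Theorem 1.1]{bk}, who proved (\ref{bkbound}) below when $k$ is sufficiently large in terms of $\epsilon$. We give a much shorter proof, which needs no such restriction.

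\begin{theorem}\label{main}
Let $k\ge 2$ be even, $q$ prime and $f\in\Bnew{k}$. For every $\epsilon>0$ we have
\begin{equation}\label{mainbound}
\|f\|_4^4\ll_{k,\epsilon} q^{-1+\epsilon}\Big(1+\max_{g\in\Bnew{2k}}|L(\tfrac12,g)|\Big).
\end{equation}
In particular, if $\delta>0$ is such that
\begin{equation}\label{subconvex}
L(\tfrac12,g)\ll_{k,\epsilon} q^{1/4-\delta+\epsilon}
\end{equation}
for all $g\in\Bnew{2k}$, then
\begin{equation}\label{bkbound}
\|f\|_4^4\ll_{k,\epsilon} q^{-3/4-\delta+\epsilon}.
\end{equation}
\end{theorem}

\noindent An empty maximum is read as zero. By Duke, Friedlander and Iwaniec \cite{dfi}, the value $\delta=1/192$ is admissible. No $\delta>1/4$ is admissible, since for large $q$ some $g$ has $L(\frac12,g)\ge(\log q)^{-2}$ by \cite{is}. So only (\ref{mainbound}) requires proof.

Buttcane and Khan use Watson's triple product formula and the non-negativity of central values to reduce (\ref{bkbound}) to the estimate
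\begin{equation}\label{bkmean}
\sum_{g\in\Bnew{2k}}\frac{L(\frac12,\sym f\times g)}{L(1,\sym g)}\ll q^{1+\epsilon}.
\end{equation}
Most of their paper is devoted to (\ref{bkmean}). It is proved with an approximate functional equation, the Petersson formula, and a $GL(3)$ Voronoi formula with level developed for the purpose. We neither use nor reprove (\ref{bkmean}), and we need none of these tools.

Let $F$ be the multiple of $f$ with first Fourier coefficient $1$, and put
\begin{equation}\label{hdef}
h(z)=F(4z)\theta(z),\qquad \theta(z)=\sum_{r\in\mathbb{Z}}e(r^2z).
\end{equation}
This is a cusp form of weight $k+\frac12$ on $\Gamma_0(4q)$. We may assume from now on that $q$ is odd. Our substitute for (\ref{bkmean}) is the following estimate, which comes directly from the Fourier expansion of $F$.

\begin{theorem}\label{norm}
We have $\|h\|_2^2\ll_{k,\epsilon} q^{1+\epsilon}$.
\end{theorem}

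The link with the $L^4$-norm is Kohnen's version $\Sh$ of the first Shimura lift, defined in (\ref{lift}).

\begin{lemma}[Selberg's identity]\label{selberg}
We have $\Sh h=F^2$.
\end{lemma}

This identity goes back to unpublished work of Selberg in level one, and was extended to newforms by Cipra \cite{cip}. See Kohnen and Zagier \cite{kz} for Eisenstein series, and Wang \cite{wan} for a general version in the plus space. We include its short proof.

The work closest to ours in method is that of Nelson. In \cite{nel1}, using a period formula of Qiu \cite{qiu}, he bounds a single value $L(\frac12,\sym f\times g)$, with $g$ essentially fixed, through the $L^2$-norm of the product of $f$ and a theta function. The idea of considering such a norm is his, and he analyzes it far more finely than Theorem \ref{norm} does. In \cite{nel2} he writes a triple product as a half-integral weight period (compare Bir\'o \cite{bir}) and applies Bessel's inequality to average over $f$, with $g$ fixed of level one. The pointwise bound (\ref{thetabound}) is used there too. Our contribution is to observe that with $f$ fixed and $g$ running over the forms of level $q$, this point of view gives the $L^4$-norm bound from the classical results of Selberg and Kohnen.

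\subsection{Sketch}
Ignore oldforms for the moment. The lift $\Sh$ sends an orthonormal basis of Hecke eigenforms of weight $k+\frac12$ to mutually orthogonal forms of weight $2k$. By Kohnen's explicit form of Waldspurger's theorem, the squared lengths of the images are the numbers $L(\frac12,g)$, up to a constant depending only on $k$. Thus a subconvexity bound is a bound for the operator norm of $\Sh$, and
\[
\|F\|_4^4=\|\Sh h\|_2^2\ll \|h\|_2^2\,\max_g L(\tfrac12,g).
\]
Since $\theta$ is a fixed function which grows slowly in the cusps, $\|h\|_2^2$ has about the same size as $\|F\|_2^2$, namely $q$. Dividing by $\|F\|_2^4\approx q^2$ gives (\ref{mainbound}).

\section{Background}

\subsection{Cusp forms}
Write $z=x+iy\in\mathbb{H}$, $e(z)=e^{2\pi iz}$ and $d\mu=y^{-2}dx\,dy$. For cusp forms of weight $\kappa$ we set
\[
\langle u,v\rangle=\int_{\Gamma\backslash\mathbb{H}}y^{\kappa}u\overline{v}\,d\mu,
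\qquad
\|u\|_p=\big\|y^{\kappa/2}|u|\big\|_{L^p(\Gamma\backslash\mathbb{H},\,d\mu)},
\]
where $\Gamma=\Gamma_0(q)$ if $\kappa$ is an integer and $\Gamma=\Gamma_0(4q)$ if $\kappa=k+\frac12$. We do not divide by the volume.

The space $S_{2k}(q)$ of cusp forms of weight $2k$ is the orthogonal sum of the span of $\Bnew{2k}$ and the space of oldforms $\Sold$. As in \cite{blo,bk}, oldforms are handled by the standard bound
\begin{equation}\label{old}
\|u\|_\infty\ll q^{-1/2}\|u\|_2\qquad\text{for } u\in\Sold.
\end{equation}
We recall the reason. Write $u=\phi_1+\phi_2^*$, where $\phi_1,\phi_2\in S_{2k}(1)$ and $\phi_2^*(z)=q^k\phi_2(qz)$ is the image of $\phi_2$ under the Fricke involution, which preserves all the norms. Let $A_1,A_2$ be the lengths of $\phi_1,\phi_2$ for the level one inner product $\langle\cdot,\cdot\rangle_1$. As $S_{2k}(1)$ is a fixed finite-dimensional space, $\|u\|_\infty\ll A_1+A_2$. Summing over the $q+1$ cosets of $\Gamma_0(q)$ in $SL_2(\mathbb{Z})$ gives $\langle\phi_2^*,\phi_1\rangle=q^{1-k}\langle T_q\phi_2,\phi_1\rangle_1$, which has modulus at most $2q^{1/2}A_1A_2$ by Deligne's bound. Hence $\|u\|_2^2\ge(q+1-2q^{1/2})(A_1^2+A_2^2)$, and (\ref{old}) follows.

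\subsection{Newforms and $L$-functions}
For $f\in\Bnew{k}$ and $F$ as above, write
\[
F(z)=\sum_{n\ge1}a(n)e(nz),\qquad L(s,f)=\sum_{n\ge1}\frac{a(n)}{n^{s+(k-1)/2}},
\]
the latter being continued analytically from $\Re(s)>1$. For $g\in\Bnew{2k}$ we define $G$ and $L(s,g)$ in the same way, with $2k$ in place of $k$. The coefficients satisfy Deligne's bound $|a(n)|^2\ll n^{k-1+\epsilon}$ and the Hecke relation
\begin{equation}\label{hecke}
a(n_1)a(n_2)=\sum_{\substack{d\mid(n_1,n_2)\\(d,q)=1}}d^{k-1}a\Big(\frac{n_1n_2}{d^2}\Big).
\end{equation}
The form $F$ is an eigenfunction of the Fricke involution with eigenvalue $\pm1$, so $y^k|F(z)|^2$ is invariant under $z\mapsto-1/(qz)$. By the Rankin--Selberg formula \cite[Lemma 2.5]{ils} and the lower bound of Hoffstein--Lockhart and Goldfeld--Hoffstein--Lieman \cite{hl}, we have
\begin{equation}\label{lower}
\|F\|_2^2\asymp q\,L(1,\sym f)\gg q^{1-\epsilon}.
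\end{equation}

\subsection{The Shimura lift}
Recall that $k\ge2$ is even and $q$ is an odd prime. Kohnen's plus space $\Splus$ consists of the cusp forms $\sum_{n\ge1} c(n)e(nz)$ which transform like $\theta^{2k+1}$ under $\Gamma_0(4q)$ and have $c(n)=0$ for $n\equiv2,3\pmod 4$. It contains the form $h$ in (\ref{hdef}). Indeed $\theta^4$ is a modular form of weight $2$ and trivial character on $\Gamma_0(4)$, so $F(4z)$ transforms like $\theta^{2k}$, and the exponents $4m+r^2$ occurring in $h$ are $0$ or $1$ modulo $4$.

The first Shimura lift is the linear map $\Sh:\Splus\to S_{2k}(q)$ given by
\begin{equation}\label{lift}
\Sh\Big(\sum_{n\ge1}c(n)e(nz)\Big)=\sum_{n\ge1}\Bigg(\sum_{\substack{d\mid n\\(d,q)=1}}d^{k-1}c\Big(\frac{n^2}{d^2}\Big)\Bigg)e(nz).
\end{equation}
We quote two results of Kohnen, specialized to the discriminant $D=1$. Neither involves $f$ or any estimate.

The first is his newform theory \cite[Theorem 2]{koh1}. The space $\Splus$ is the orthogonal sum of an old and a new subspace. The lift $\Sh$ maps the old subspace into $\Sold$. The new subspace has an orthonormal basis of Hecke eigenforms $h_g=\sum c_g(n)e(nz)$, indexed by $g\in\Bnew{2k}$, and
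\begin{equation}\label{eigen}
\Sh h_g=c_g(1)\,G.
\end{equation}

The second is his explicit Waldspurger formula \cite[Corollary 1 and the remark following it]{koh2}:
\begin{equation}\label{kohnen}
|c_g(1)|^2\,\|G\|_2^2=\frac{(k-1)!}{3\pi^k}\,L(\tfrac12,g).
\end{equation}
Kohnen states this for $g$ with Fricke eigenvalue $+1$, with the constant $2(k-1)!/\pi^k$. He divides each inner product by the index of the group in $SL_2(\mathbb{Z})$, so our constant differs from his by the factor $[\Gamma_0(q):\Gamma_0(4q)]=6$. If the Fricke eigenvalue is $-1$, both sides of (\ref{kohnen}) vanish: we have $c_g(1)=0$ by the cited remark, and $L(\frac12,g)=0$ by the functional equation.

\section{Reduction of Theorem \ref{main}}

We deduce Theorem \ref{main} from Theorem \ref{norm} and Lemma \ref{selberg}. Write $h$ as $\sum_g\langle h,h_g\rangle h_g$ plus an element of the old subspace, and apply $\Sh$. By Lemma \ref{selberg} and (\ref{eigen}),
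\[
F^2=\sum_{g\in\Bnew{2k}}\langle h,h_g\rangle\,c_g(1)\,G+u
\]
for some $u\in\Sold$. The terms on the right are mutually orthogonal, so (\ref{kohnen}) gives
\begin{equation}\label{identity}
\|F\|_4^4=\|F^2\|_2^2=\frac{(k-1)!}{3\pi^k}\sum_{g\in\Bnew{2k}}L(\tfrac12,g)\,|\langle h,h_g\rangle|^2+\|u\|_2^2.
\end{equation}
By (\ref{old}),
\[
\|u\|_2^2=\langle F^2,u\rangle\le\|F\|_2^2\,\|u\|_\infty\ll q^{-1/2}\|F\|_2^2\,\|u\|_2,
\]
so that $\|u\|_2^2\ll q^{-1}\|F\|_2^4$. Applying Bessel's inequality to the sum in (\ref{identity}), we obtain
\[
\|f\|_4^4=\frac{\|F\|_4^4}{\|F\|_2^4}\ll\frac{\|h\|_2^2}{\|F\|_2^4}\,\max_{g\in\Bnew{2k}}|L(\tfrac12,g)|+\frac1q.
\]
Theorem \ref{norm} and (\ref{lower}) show that $\|h\|_2^2/\|F\|_2^4\ll q^{-1+\epsilon}$. This proves (\ref{mainbound}). \qed

\section{Proof of Theorem \ref{norm}}

Let $\mathcal{F}$ be the standard fundamental domain for $SL_2(\mathbb{Z})$, and put
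\[
\Phi(z)=y^k|F(z)|^2,\qquad
H(z)=\max_{(c,d)\in\mathbb{Z}^2\setminus\{(0,0)\}}\frac{y}{|cz+d|^2}.
\]
The function $H$ is $SL_2(\mathbb{Z})$-invariant and equals $y$ on $\mathcal{F}$. Using the pair $(c,4d)$ in the definition of $H(4z)$ shows that $H(z)\le4H(4z)$.

The weight $2$ form $\theta^4$ has finitely many translates under $SL_2(\mathbb{Z})$, and each is bounded on $\mathcal{F}$. Therefore
\begin{equation}\label{thetabound}
y|\theta(z)|^4\ll H(z)\qquad\text{for all } z\in\mathbb{H},
\end{equation}
and so $y^{k+1/2}|h(z)|^2\ll\Phi(4z)H(4z)^{1/2}$. The map $z\mapsto4z$ preserves $d\mu$ and conjugates $\Gamma_0(4q)$ to a subgroup of index $6$ in $\Gamma_0(q)$. Hence
\begin{equation}\label{height}
\|h\|_2^2\ll\int_{\Gamma_0(q)\backslash\mathbb{H}}\Phi(z)H(z)^{1/2}\,d\mu.
\end{equation}

A fundamental domain for $\Gamma_0(q)$ is formed by $\mathcal{F}$ and its images under $z\mapsto-1/(z+j)$ for $0\le j<q$. By Fricke invariance, $\Phi(-1/(z+j))=\Phi((z+j)/q)$. Since $\mathcal{F}$ lies in the strip $|x|\le\frac12$, $y\ge\frac12$, the integral in (\ref{height}) is
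\begin{equation}\label{strip}
\int_{\mathcal{F}}\Bigg(\Phi(z)+\sum_{j=0}^{q-1}\Phi\Big(\frac{z+j}{q}\Big)\Bigg)y^{1/2}\,d\mu
\le\int_{1/2}^{\infty}\Big(M(y)+qM\Big(\frac yq\Big)\Big)\frac{dy}{y^{3/2}},
\end{equation}
where $M(y)=\int_0^1\Phi(x+iy)\,dx$. By Parseval's identity and Deligne's bound,
\[
M(y)=y^k\sum_{n\ge1}|a(n)|^2e^{-4\pi ny}\ll y^k\sum_{n\ge1}n^{k-1+\epsilon}e^{-4\pi ny}\ll y^{-\epsilon}
\]
for all $y>0$. The right side of (\ref{strip}) is therefore $O(q^{1+\epsilon})$. \qed

\section{Proof of Lemma \ref{selberg}}

The $n$th Fourier coefficient of $h$ is $c(n)=\sum_{4m+r^2=n}a(m)$, where $m\ge1$ and $r\in\mathbb{Z}$. For $\ell\ge1$, the solutions of $4m+r^2=\ell^2$ correspond bijectively to the pairs of positive integers $m_1,m_2$ with $m_1+m_2=\ell$, through $r=m_1-m_2$ and $m=m_1m_2$. Thus
\[
c(\ell^2)=\sum_{m_1+m_2=\ell}a(m_1m_2).
\]
Insert this into (\ref{lift}) and put $n_i=dm_i$. The $n$th coefficient of $\Sh h$ becomes
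\[
\sum_{\substack{d\mid n\\(d,q)=1}}d^{k-1}\sum_{m_1+m_2=n/d}a(m_1m_2)
=\sum_{n_1+n_2=n}\ \sum_{\substack{d\mid(n_1,n_2)\\(d,q)=1}}d^{k-1}a\Big(\frac{n_1n_2}{d^2}\Big).
\]
By (\ref{hecke}) this equals $\sum_{n_1+n_2=n}a(n_1)a(n_2)$, which is the $n$th coefficient of $F^2$. \qed

\end{document}
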